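# A short proof of Llarull's inequality for foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Su extended Llarull's scalar curvature inequality to foliations, assuming that either the manifold or the foliation is spin. We give a short, self-contained proof that treats both spin hypotheses and all dimensions at once. Its only analytic inputs are the Lichnerowicz formula and the Atiyah–Singer theorem for a twisted Dirac operator on a closed manifold. The foliation geometry reduces to one linear change of coordinates and one matrix inequality.

## 1. Introduction

All objects are smooth, and $S^n$ is the unit sphere. Let $F\subset TM$ be an integrable subbundle of rank $p$ with a metric $g^F$, and let $k^F$ be the scalar curvature of the leaves. For $f:M\to S^n$, let $\mu_1,\dots,\mu_p$ be the singular values of $df|_F$. Define the continuous function
$$\sigma_f=\sum_{i\ne j}\mu_i\mu_j .$$

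**Theorem.** *Let $M$ be a closed oriented $n$-manifold, and suppose that $TM$ or $F$ is spin. If $f:M\to S^n$ has nonzero degree, then $k^F\le\sigma_f$ at some point of $M$.*

If $|f_*v|\le|v|$ for all $v\in F$, then $\sigma_f\le p(p-1)$, so $k^F\le p(p-1)$ somewhere. This is the main theorem of Su [S, Theorem 1.3]. His bound on Lipschitz constants [S, Theorem 1.4] and his version for maps that do not increase leafwise areas [S, Theorem 2.4] follow in the same way.

### Previous work

The case $F=TM$ is due to Llarull [Ll]; see Listing [Li] for pointwise refinements. Su's proof combines Llarull's estimate with Zhang's method [Z1, Z2], which deforms the sub-Dirac operators of Liu–Zhang [LZ] on Connes' bundle of transverse metrics [Co]. It also quotes the $\widehat A$-vanishing theorems of Connes and Zhang.

Su–Wang–Zhang [SWZ] extended the result to complete manifolds. Most recently, Chen–Su [CS], building on Chen [Ch], proved long neck estimates in terms of $\sigma_f$ and a rigidity statement for closed foliated manifolds. To my knowledge, every existing proof of Su's theorem uses sub-Dirac operators and the adiabatic estimates for almost isometric foliations developed in [Z1].

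### What is new

The contribution of this paper is the proof. It quotes no index theorem, vanishing theorem or curvature estimate for foliations. The simplifications are as follows.

1. **No adiabatic curvature computation.** In [Z1, §1.2], the limit of the scalar curvature comes from 27 estimates for connection coefficients and six curvature computations. Here it follows from a change of coordinates (Lemma 2).
2. **No sub-Dirac operators.** We use an ordinary twisted Dirac operator whose twisting connection is independent of the adiabatic parameter. The two spin hypotheses differ in one line.
3. **No comparison geometry.** The estimate for the radial vector field (compare [Z1, Lemma 2.1]) is read off from the derivative of the matrix exponential (Lemma 3).
4. **The index is an Euler number.** We glue two copies of Connes' bundle so that the radial fields match, and treat the copies symmetrically. The index is then a nonzero multiple of $\deg f$. This removes the complementary bundle used to extend the Thom class in [S, CS]. It also removes the pseudodifferential homotopy and the $\widehat A$-vanishing theorems used in [S].

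Several ideas are borrowed. The bundle of metrics is Connes'. Stretching its transverse directions goes back to [G, LZ, Z1], and the radial potential is Zhang's; we leave the radial field unnormalized, as Su–Yi [SY] do. Doubles of the truncated bundle appear in [CS], following [Z1, Ch]. Dividing the potential by a cutoff is a variant of the operators $hDh+V$ in [Z1, Ch] and of the potentials in [Ce]. A transverse circle is used to change parity in [Ch]. Twisting by the spinors of the sphere is Llarull's idea, and we use it in the form of [GS].

## 2. A lemma on closed manifolds

Let $Y$ be a closed oriented Riemannian manifold of even dimension $m$. Let $E$ and $N$ be oriented Euclidean bundles over $Y$ with metric connections. Assume that $E$ has rank $m$ and that $TY\oplus E\oplus N$ is spin.

Let $\mathcal S$ be the complex spinor bundle of this sum, with its induced connection and Clifford multiplication $c$. Grade $\mathcal S$ by the complex volume element of $TY\oplus E$, so that $c(v)$ is odd for $v\in TY\oplus E$. Locally $\mathcal S=S(TY)\otimes S(E)\otimes S(N)$, with the first two factors graded, and $D=\sum_i c(e_i)\nabla_{e_i}$ is the usual twisted Dirac operator. We use two standard facts.

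**The index formula** [BGV, Theorem 4.3] gives
$$\operatorname{ind}D^+=\pm\int_Y\widehat A(TY)\,\bigl(\operatorname{ch}S^+(E)-\operatorname{ch}S^-(E)\bigr)\operatorname{ch}S(N)=\pm\operatorname{rk}S(N)\int_Y e(E).\tag{1}$$
The Chern character forms here are globally defined. The second equality holds because the middle factor is $\pm e(E)\widehat A(E)^{-1}$ [LM, §III.11] and the Euler form $e(E)$ has top degree.

**The Lichnerowicz formula** [LM, Theorem II.8.17] reads
$$D^2=\nabla^*\nabla+\mathcal R,\qquad \mathcal R=\tfrac14\operatorname{scal}+\tfrac12\sum_{i\ne j}c(e_i)c(e_j)\,\Omega(e_i,e_j),$$
where $\Omega$ is the curvature of $E\oplus N$, acting through the spin representation.

A skew endomorphism $A$ is a sum of infinitesimal rotations in orthogonal planes, with speeds $\theta_k\geq0$. Put $\|A\|=\sum_k\theta_k$. Each rotation acts on spinors as $\theta_k/2$ times a product of two unit Clifford multiplications, so $A$ acts with norm at most $\frac12\|A\|$. Let $\kappa$ be the least eigenvalue of $\mathcal R$, a continuous function on $Y$. Then for every orthonormal basis $(e_i)$,
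$$4\kappa\ \ge\ \operatorname{scal}-\sum_{i\ne j}\|\Omega(e_i,e_j)\|.\tag{2}$$

For a section $\xi$, write $|\nabla\xi|=\max_{|v|=1}|\nabla_v\xi|$.

**Lemma 1.** *Suppose that a section $\xi$ of $E$ and a function $\chi\ge0$ satisfy*
$$\chi^2\kappa+|\xi|^2>m\bigl(\chi|\nabla\xi|+|\xi||\nabla\chi|\bigr)\tag{3}$$
*everywhere on $Y$. Then $\int_Ye(E)=0$.*

*Proof.* Since $Y$ is compact, (3) remains true when a small positive constant is added to $\chi$. So we may assume $\chi>0$. Put $\eta=\xi/\chi$. Dividing (3) by $\chi^2$ gives $\kappa+|\eta|^2>m|\nabla\eta|$.

The endomorphism $\sqrt{-1}\,c(\eta)$ is odd and self-adjoint, and it anticommutes with each $c(e_i)$. Therefore
$$\bigl(D+\sqrt{-1}\,c(\eta)\bigr)^2=\nabla^*\nabla+\mathcal R+|\eta|^2+\sqrt{-1}\sum_ic(e_i)c(\nabla_{e_i}\eta)\ \ge\ \kappa+|\eta|^2-m|\nabla\eta|\ >0 .$$
So $D+\sqrt{-1}\,c(\eta)$ has trivial kernel. A term of order zero does not change the index, and (1) gives the claim. ∎

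## 3. The bundle of transverse metrics

Stretching $M$ transversally to $F$ need not make its scalar curvature approach $k^F$, because a transverse metric varies along the leaves. Connes' remedy is to use all transverse metrics at once.

Let $Q=TM/F$, of rank $q=n-p$. Let $\pi:X\to M$ be the bundle whose points are the inner products $h$ on the fibres of $Q$. Its fibres have dimension $r=q(q+1)/2$. The bundle $\pi^*Q$ has a tautological metric, equal to $h$ at the point $h$.

A vertical tangent vector at $h$ is a symmetric form $h(b\,\cdot,\cdot)$, with $b$ self-adjoint for $h$. This identifies $V=\ker d\pi$ with the bundle of self-adjoint endomorphisms of $\pi^*Q$. Give it the metric $g^V(b,b)=\operatorname{tr}b^2$.

Take a foliation chart $(x,y)\in\mathbb R^p\times\mathbb R^q$, so that the $\partial_x$ span $F$. It gives coordinates $(x,y,z)$ on $X$, where $z$ is the Gram matrix of $h$ in the frame $\partial_y$. Under a change of foliation chart, the new $y$ depends locally only on $y$, and the new $z$ only on $(y,z)$. This has two consequences.

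* The $\partial_x$ span a well-defined integrable subbundle $\mathcal F\subset TX$. It is isomorphic to $\pi^*F$, and we give it the metric $g^F$.
* The orthonormal frames $\partial_y\,z^{-1/2}$ of $\pi^*Q$ have transition matrices that are constant along $\mathcal F$.

Patch the trivial connections of these frames by a partition of unity. This gives a metric connection on $\pi^*Q$ for which all these frames are parallel along $\mathcal F$. It induces a metric connection on $V$, and
$$\text{the curvatures of }\pi^*Q\text{ and }V\text{ vanish on }\mathcal F\times\mathcal F.\tag{4}$$

Choose a subbundle $H$ with $TX=\mathcal F\oplus H\oplus V$. Then $d\pi$ identifies $H$ with $\pi^*Q$, so $H$ carries the tautological metric $h$. For $0<\varepsilon\le1$, define a Riemannian metric on $X$ by
$$g_\varepsilon=g^F\oplus\varepsilon^{-4}h\oplus\varepsilon^{-2}g^V .$$

**Lemma 2.** *As $\varepsilon\to0$, $\operatorname{scal}(g_\varepsilon)=k^F\circ\pi+O(\varepsilon)$ uniformly on compact subsets of $X$.*

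*Proof.* In a chart, $H$ is given by equations $dx+A\,dy=0$ and $dz+B\,dy=0$, where $A$ and $B$ are smooth in $(x,y,z)$. Write $T[w]$ for $T(w,w)$. Then
$$g_\varepsilon=g^F_{x,y}[dx+A\,dy]+\varepsilon^{-4}z[dy]+\varepsilon^{-2}g^V_z[dz+B\,dy].$$
Here $g^V_z[w]=\operatorname{tr}\bigl((z^{-1}w)^2\bigr)$ does not depend on $x$ or $y$.

Fix $(y_0,z_0)$ and substitute $y=y_0+\varepsilon^2\bar y$ and $z=z_0+\varepsilon\bar z$. The metric becomes
$$g^F_{x,y}[dx+\varepsilon^2A\,d\bar y]+z[d\bar y]+g^V_z[d\bar z+\varepsilon B\,d\bar y].$$
Near $\bar y=\bar z=0$, its coefficients are smooth in $(x,\bar y,\bar z,y_0,z_0,\varepsilon)$, including at $\varepsilon=0$. At $\varepsilon=0$ it equals
$$g^F_{x,y_0}[dx]+z_0[d\bar y]+g^V_{z_0}[d\bar z],$$
which is the product of a piece of a leaf with a flat space. So its scalar curvature at $(x,0,0)$ is a smooth function of $(x,y_0,z_0,\varepsilon)$ that equals $k^F(x,y_0)$ at $\varepsilon=0$. ∎

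Now fix a metric $h_0$ on $Q$. Each $h\in X$ can be written uniquely as $h=h_0(e^a\cdot,\cdot)$, with $a$ self-adjoint for $h_0$. This identifies $X$ with the vector bundle of such endomorphisms $a$, which has the norm $|a|^2=\operatorname{tr}a^2$.

Let $u$ be the radial vector field of this vector bundle. We have
$$\frac{d}{dt}\Big|_{t=1}h_0(e^{ta}\cdot,\cdot)=h(a\,\cdot,\cdot).$$
So $u$, viewed as a section of $V$, is the endomorphism $a$ itself. In particular $|u|=|a|$.

**Lemma 3.** *There is a constant $C$ such that $|\nabla_vu|\le C|v|$ for all $v\in\mathcal F$, on the whole of $X$.*

*Proof.* Let $G(x,y)$ be the Gram matrix of $h_0$ in the frame $\partial_y$. In the orthonormal frame $\partial_y\,z^{-1/2}$, the section $u$ is a symmetric matrix. The relation $h_0=h(e^{-u}\cdot,\cdot)$ says that
$$P:=e^{-u}=z^{-1/2}Gz^{-1/2}.$$
Denote the derivative along $v$ by a dot. Then $\dot z=0$ and $\nabla_vu=\dot u$. The formula for the derivative of the matrix exponential gives
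$$-P^{-1/2}\dot PP^{-1/2}=\int_{-1/2}^{1/2}e^{su}\,\dot u\,e^{-su}\,ds .$$
Take an orthonormal eigenbasis of $u$ at the given point, with eigenvalues $\lambda_i$. The $(i,j)$ entry of the right side is $\dot u_{ij}$ times
$$\int_{-1/2}^{1/2}\cosh\bigl(s(\lambda_i-\lambda_j)\bigr)\,ds\ \ge1 .$$
Therefore
$$|\dot u|^2\le\operatorname{tr}\bigl((P^{-1}\dot P)^2\bigr)=\operatorname{tr}\bigl((G^{-1}\dot G)^2\bigr).$$
The last expression does not involve $z$: it is a quadratic form in $\pi_*v$ with coefficients smooth in $(x,y)$. Covering $M$ by finitely many compact subsets of charts gives the constant $C$. ∎

The matrix inequality just proved is the classical exponential metric increasing property; see [B].

## 4. Proof of the Theorem

Suppose, for a contradiction, that $k^F>\sigma_f$ everywhere.

### Step 1. Orientation and parity

After passing to a double cover if necessary, we may assume that $F$ is oriented. Then $Q$ is oriented too.

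We can also raise $n$ and $q$ by one. Let $S^1$ be $[-1,1]$ with its endpoints identified, and foliate $M\times S^1$ by the sets $L\times\{s\}$, where $L$ is a leaf of $F$. Choose $\theta:[0,1]\to[0,\pi]$ equal to $0$ near $0$ and to $\pi$ near $1$. Let $f_s=f$ for $s\ge0$, and let $f_s$ be a fixed constant map for $s<0$. Then
$$f'(x,s)=\bigl(\sin\theta(|s|)\,f_s(x),\ \cos\theta(|s|)\bigr)$$
is a smooth map $M\times S^1\to S^{n+1}$. It is the suspension of $f$ on one half and sends the other half into an arc, so its degree is $\pm\deg f$. Also $\sigma_{f'}\le\sigma_f$, while $k^F$ and the spin hypothesis are unchanged.

Repeating this, we arrange that $q>0$, with $q\equiv0\pmod 4$ if $p$ is even and $q\equiv3\pmod4$ if $p$ is odd. Then $n$ and $r=q(q+1)/2$ are positive and even.

Put $m=n+r$ and take $C$ from Lemma 3. Fix $\delta$ and $R$ with
$$0<\delta\le\tfrac14,\qquad k^F-\sigma_f\ge8\delta,\qquad R>4m(C+1)/\delta .$$

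### Step 2. A closed manifold

Glue two copies of the vector bundle $X$ along the complements of their zero sections by the inversion $a\mapsto4R^2a/|a|^2$. The result is an $S^r$-bundle $\pi:Y\to M$, in which the two copies are the two stereographic charts. Let $K\subset Y$ be the union of the two disc bundles $\{|a|\le R\}$. These are compact and disjoint.

Let $W$ be the vertical tangent bundle of $Y$; on each copy of $X$ it is $V$. The structure group $SO(q)$ is connected, so $W$ and $Y$ can be oriented. The inversion carries $u$ to $-u$. Hence
$$\xi=u/R\ \text{ on the first copy},\qquad \xi=-u/R\ \text{ on the second copy}$$
defines a smooth section of $W$. It vanishes only on the two zero sections, which lie in $K$.

Set
$$E=(f\circ\pi)^*TS^n\oplus W,\qquad N=\begin{cases}0&\text{if }TM\text{ is spin},\\ \pi^*Q&\text{otherwise}.\end{cases}$$
We regard $\xi$ as a section of $E$. All these bundles are oriented, and $TY\cong\pi^*TM\oplus W$. So
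$$w_2(TY\oplus E\oplus N)=\pi^*w_2(TM)+w_2(N)=0,$$
since in the second case this class is $\pi^*w_2(F)$. The bundle $E$ has rank $m=\dim Y$. Even-dimensional spheres have Euler characteristic $2$, so integration over the fibre gives
$$\int_Ye(E)=2\int_Mf^*e(TS^n)=4\deg f\ne0.\tag{5}$$

Give $(f\circ\pi)^*TS^n$ the pulled-back metric and connection. Near each of the two disc bundles, give $W$ and $\pi^*Q$ the metrics $g^V$ and $h$ and the connections of Section 3. Extend these to metrics and metric connections over $Y$ in any way. None of these data depends on $\varepsilon$.

Finally, give $Y$ any Riemannian metric that equals $g_\varepsilon$ near each disc bundle. We are now in the setting of Section 2.

### Step 3. Estimates on $K$

At a point of $K$, choose an orthonormal basis $e_1,\dots,e_p$ of $\mathcal F$ whose images under $d(f\circ\pi)$ are orthogonal, with lengths $\mu_1,\dots,\mu_p$. Complete it to a $g_\varepsilon$-orthonormal basis $e_1,\dots,e_m$. The added vectors lie in $H\oplus V$, so their $g_1$-lengths are at most $\varepsilon$.

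Let $i,j\le p$ be distinct. By (4), only the sphere contributes to $\Omega(e_i,e_j)$. The curvature of the unit sphere on a pair $(v,w)$ is a rotation of speed $|v\wedge w|$ in a single plane. Hence $\|\Omega(e_i,e_j)\|=\mu_i\mu_j$.

If $i>p$ or $j>p$, then $\|\Omega(e_i,e_j)\|=O(\varepsilon)$, because $\Omega$ is a fixed tensor on the compact set $K$. So (2) and Lemma 2 give
$$4\kappa\ge(k^F-\sigma_f)\circ\pi-O(\varepsilon)\ge 8\delta-O(\varepsilon)\quad\text{on }K.$$
In the same way, $\nabla\xi$ is a fixed tensor, so Lemma 3 gives $|\nabla\xi|\le C/R+O(\varepsilon)$ on $K$. Fix $\varepsilon$ so small that
$$\kappa\ge\delta\quad\text{and}\quad|\nabla\xi|\le(C+1)/R\qquad\text{on }K.$$

### Step 4. Conclusion

On $K$ we have $|\xi|=|a|/R\le1$. Choose $\phi:[0,1]\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ near $1$, with $|\phi'|\le3$. Define a smooth function on $Y$ by $\chi=\phi(|\xi|)$ on $K$ and $\chi=0$ elsewhere. We check (3).

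* Outside $K$, the left side is $|\xi|^2>0$ and the right side is $0$.
* On $K$, either $\chi=1$ or $|\xi|^2\ge\frac14$, so the left side is at least $\delta$. Since $|\nabla\chi|\le3|\nabla\xi|$, the right side is at most $4m(C+1)/R<\delta$.

Lemma 1 gives $\int_Ye(E)=0$, contradicting (5). This proves the Theorem. ∎
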